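# Generic Identification of Nonlinear Latent Representations with d + 1 Environments

Claude

*Autonomous unpublished manuscript*

## Abstract

Recovering latent variables from an unknown nonlinear mixture observed in several environments is a basic problem in independent component analysis and causal representation learning. When neither the mixing function nor the form of the distribution shifts is restricted, existing guarantees need $2d+1$ environments for $d$ independent sources, and $2d+|G|+1$ when the latent Markov network $G$ has $|G|$ edges. In this article, we show that the threshold for generic identification is exactly $d+1$ for every network that is not complete. The environment resembles an additive instrumental variable, and we eliminate the mixing function with locally regular weighting functions. The remaining functional equation has no spurious solution for almost every baseline density. With $d$ environments, identification fails on a nonempty open set of models. For independent sources, we further show that some model is identified with $d$ environments and that none is with fewer.

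*Keywords:* Causal representation learning, Generic identification, Instrumental variable, Markov network, Nonlinear independent component analysis, Regular weighting function.

## 1 Introduction

Many measurements are unknown nonlinear functions of a few latent variables that one would like to recover. A single distribution does not determine these variables, even when they are independent (Hyvärinen and Pajunen, 1999). The usual remedy in nonlinear independent component analysis (ICA) is to observe several environments that share the mixing function and differ in the latent law. For instance, Hyvärinen and Morioka (2016) and Khemakhem et al. (2020) study sources from exponential families. Hyvärinen et al. (2019) identify $d$ independent sources nonparametrically, under a variability assumption that needs at least $2d+1$ environments.

Causal representation learning allows the latent variables to be dependent. Zhang et al. (2024) recover their Markov network $G$, and recover each variable up to mixing with certain neighbors. Their assumption needs $2d+|G|+1$ environments, which can be quadratic in $d$. Ng et al. (2025) use further conditions of this type to recover a latent directed acyclic graph (DAG) under additive or heteroscedastic noise.

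Smaller counts are known under additional structure. Wendong et al. (2023) and von Kügelgen et al. (2023) require the environments to be interventions of a prescribed type, in the true model and in every competing one. Jin and Syrgkanis (2023) and Lee et al. (2026) assume linear models, and Montagna and Locatello (2026) assume triangular mixing. A recent preprint (arXiv:2612.07642) obtains a logarithmic count from paired observations of the same unit. Without such structure, the number of environments required has, to our knowledge, remained open even for independent sources.

One step of our argument has a parallel in the instrumental variable (IV) literature. Building on Wang and Tchetgen Tchetgen (2018), Chen et al. (2026) identify dose-response functions when the confounder enters the treatment density additively. They remove the confounded term with a centered weighting function of the instrument and then divide by a covariance. No single weighting function keeps this covariance nonzero everywhere, so they work on a finite open cover. In our problem, the environment is the instrument and the unknown log-Jacobian is the additive nuisance. Its cancellation in contrasts is familiar from Hyvärinen and Morioka (2016). The local division step eliminates the mixing function altogether, and it uses only $d$ contrasts.

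We prove that, for every non-complete network, the generic model is identified if and only if there are at least $d+1$ environments. Earlier nonparametric proofs spend one environment on each unknown in a linear system of second-order equations. We instead use the higher derivatives of one baseline density. The main step is a dimension bound for a functional equation in which both the functions and the coordinates are unknown. The likelihood ratios between environments may be arbitrary, subject to a first-order rank condition, and the competing mixing functions need only be $C^1$.

The article proceeds as follows. Section 2 introduces the model, the weighting functions, and the functional equation. Section 3 states the identification and impossibility results. Section 4 gives a directly checkable condition for independent sources, and Section 5 discusses limitations. All proofs are in the Appendix.

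## 2 The model framework

### 2.1 Assumptions and notation

Let $d\ge2$, and let $Z\in\{0,\dots,m-1\}$ label $m$ environments. We observe $Z$ and $X=f(S)$, where $S\in\mathbb R^d$ is latent and $f$ is an unknown $C^1$ diffeomorphism from $\mathbb R^d$ onto a manifold $\mathcal X$. Given $Z=z$, the vector $S$ has density $p_z=e^{\ell_z}$. Throughout, smooth means $C^\infty$, and null means of Lebesgue measure zero.

For a graph $G$ on $\{1,\dots,d\}$, write $i\simeq j$ if $i$ and $j$ are equal or adjacent, and let $N[i]=\{j:j\simeq i\}$. For $k\ne l$, call a function $v$ on $\mathbb R^d$ *$(k,l)$-additive* if
$$v(t+\sigma e_k+\tau e_l)=v(t+\sigma e_k)+v(t+\tau e_l)-v(t)\quad\text{for all }t,\sigma,\tau .$$
Under a continuous positive density, coordinates $k$ and $l$ are independent given the rest exactly when the log-density is $(k,l)$-additive. The density is *Markov to $G$* if this holds whenever $k\not\simeq l$.

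**Assumption 2.1 (Positivity and smoothness).** Each $\ell_z$ is finite and smooth on $\mathbb R^d$.

**Assumption 2.2 (Markov property).** Each $p_z$ is Markov to $G$.

**Assumption 2.3 (Relevance).** Call $s$ *relevant* if the vectors $\nabla\ell_z(s)-\nabla\ell_0(s)$ span $\mathbb R^d$. The relevant points are dense.

Assumption 2.2 gives nonlinear ICA when $G$ is empty. It covers a latent DAG when $G$ is its moral graph. Assumption 2.3 is an IV relevance condition, and it can hold as soon as $m=d+1$.

A *competitor* consists of a $C^1$ diffeomorphism $\tilde f:\mathbb R^d\to\mathcal X$, a graph $\tilde G$, and continuous positive densities $e^{\tilde\ell_z}$ Markov to $\tilde G$, which produce the same law of $X$ in every environment. With $\psi=f^{-1}\circ\tilde f$, this means
$$\tilde\ell_z(t)=\ell_z(\psi(t))+\log|\det D\psi(t)|\quad\text{for all }z,t.\tag{2.1}$$

**Definition 2.1 (Identification).** A diffeomorphism $\psi$ is *$G$-triangular* if each $\psi_i$ depends only on the coordinates $t_k$ with $N[i]\subseteq N[k]$. The model is *identified* if every competitor with $|\tilde G|\le|G|$ has, after a relabeling of its coordinates, $\tilde G=G$ and a $G$-triangular $\psi$.

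This is the notion obtained by Zhang et al. (2024). For empty $G$, it is identification up to a permutation and coordinatewise maps. The first part of the next proposition is essentially theirs, and we include a proof for $C^1$ maps.

**Proposition 2.1 (Separation).** Suppose that a competitor has $|\tilde G|\le|G|$ and satisfies
$$\partial_k\psi_i\;\partial_l\psi_j\equiv0\quad\text{whenever }i\simeq j\text{ in }G\text{ and }k\not\simeq l\text{ in }\tilde G.\tag{2.2}$$
Then, after relabeling, $\tilde G=G$ and $\psi$ is $G$-triangular. Conversely, under Assumptions 2.1 and 2.2, every $G$-triangular diffeomorphism yields a competitor with graph $G$.

Thus no number of environments can remove the ambiguity in Definition 2.1.

### 2.2 Regular weighting functions

The last term of (2.1) does not depend on $z$, so centered weights remove it. We adapt the terminology of Chen et al. (2026).

**Definition 2.2.** For $\pi:\{0,\dots,m-1\}\to\mathbb R^d$ with $\sum_z\pi(z)=0$, let
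$$\Lambda_\pi=\sum_z\pi(z)\ell_z,\qquad \kappa_\pi=D\Lambda_\pi=\sum_z\pi(z)\nabla\ell_z^\top .$$
We call $\pi$ a *regular weighting function* (RWF) at $s$ if $\kappa_\pi(s)$ is invertible.

As in the IV setting, a global RWF need not exist. For example, let $d=2$ and let the log-likelihood ratios be $\cos s_1$, $\sin s_1$ and $s_2$, up to constants. Every point is relevant. However, $\det\kappa_\pi$ is a linear combination of $\cos s_1$ and $\sin s_1$, so it always has a zero.

Finitely many weighting functions do suffice. Let $\Pi$ consist of those with $\Lambda_\pi=(\ell_{z_1}-\ell_0,\dots,\ell_{z_d}-\ell_0)$ for some $0<z_1<\dots<z_d$. The open sets $\{\det\kappa_\pi\ne0\}$, $\pi\in\Pi$, cover exactly the relevant points.

**Proposition 2.2 (Elimination of the mixing function).** Under Assumption 2.1, for any competitor, $\tilde\Lambda_\pi:=\sum_z\pi(z)\tilde\ell_z$ equals $\Lambda_\pi\circ\psi$. Let $\tilde\kappa_\pi=D\tilde\Lambda_\pi$. Wherever $\pi$ is an RWF at $\psi(t)$,
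$$D\psi=\kappa_\pi(\psi)^{-1}\tilde\kappa_\pi,\qquad \ell_0(\psi)-\log|\det\kappa_\pi(\psi)|+\log|\det\tilde\kappa_\pi|-\tilde\ell_0=0.\tag{2.3}$$
Moreover, $v=(\tilde\Lambda_\pi,\tilde\kappa_\pi,\tilde\ell_0)$ is continuous, and it is $(k,l)$-additive whenever $k\not\simeq l$ in $\tilde G$.

The first identity in (2.3) is a matrix Wald ratio. Since locally $\psi=\Lambda_\pi^{-1}\circ\tilde\Lambda_\pi$, the second identity is an equation in $v$ alone. On a $(k,l)$-coordinate plane, $v$ is a sum $\alpha(\sigma)+\beta(\tau)$ of two curves. We next record this equation at the level of Taylor coefficients.

### 2.3 Exceptional jets

Fix
$$n=d^2+d+1,\qquad r=(n+1)^2+1 .$$
Any larger integer $r$ would also do. For power series, $\equiv_r$ denotes equality of all terms of degree less than $r$.

Let $\mathcal J$ be the space of tuples $\lambda=(\lambda_z)_z$ of polynomials on $\mathbb R^d$ of degree at most $r$ without constant term. Let $\operatorname{jet}(s)\in\mathcal J$ collect the Taylor polynomials of $x\mapsto\ell_z(s+x)-\ell_z(s)$. Let $\mathcal B$ be the span of the monomials $x_i^ax_j^c$ with $i\simeq j$ and $1\le a+c\le r$. For $b\in\mathcal B$, write $\lambda+b=(\lambda_z+b)_z$.

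Given $\lambda\in\mathcal J$ and $\pi\in\Pi$, put $\Lambda=\sum_z\pi(z)\lambda_z$ and $\kappa=D\Lambda$. If $\kappa(0)$ is invertible, let $w$ be the power series inverse of $\Lambda$. For $v=(y,K,c)\in\mathbb R^d\times\mathbb R^{d\times d}\times\mathbb R=\mathbb R^n$, write $w(v)=w(y)$ and define the power series
$$F_{\lambda,\pi}(v)=\lambda_0(w(y))-\log\det\{\kappa(0)^{-1}\kappa(w(y))\}+\log\det(I_d+K)-c .$$

**Definition 2.3 (Exceptional jet).** A jet $\lambda$ is *exceptional* if there are $\pi\in\Pi$ with $\kappa(0)$ invertible, vertices $i\simeq j$, and polynomial curves $\alpha,\beta:\mathbb R\to\mathbb R^n$ of degree less than $r$ that vanish at $0$, such that
$$F_{\lambda,\pi}(\alpha(\sigma)+\beta(\tau))\equiv_r0\quad\text{and}\quad \partial_\sigma W_i(0)\,\partial_\tau W_j(0)\ne0,\tag{2.4}$$
where $W=w(\alpha(\sigma)+\beta(\tau))$. The set of exceptional jets is denoted by $\Sigma$.

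**Proposition 2.3 (Exceptional jets are rare).** The set $\Sigma$ is semialgebraic. For every $\lambda\in\mathcal J$, the set $\{b\in\mathcal B:\lambda+b\in\Sigma\}$ is null.

**Proposition 2.4 (Spurious solutions force exceptional jets).** Under Assumption 2.1, suppose that a competitor violates (2.2) at $t^*$ and that $\psi(t^*)$ is relevant. Then $\{s:\operatorname{jet}(s)\in\Sigma\}$ has positive measure in every neighborhood of $\psi(t^*)$.

## 3 The number of environments

### 3.1 Identification

For $b\in\mathcal B$, define the *tilted model* by
$$p_z^b(s)\propto p_z(s)\exp\{b(\tanh s_1,\dots,\tanh s_d)\}.$$
The tilt is bounded, preserves Assumptions 2.1–2.3, and changes each ratio $p_z/p_0$ only by a constant factor.

**Theorem 3.1 (Identification).** Under Assumptions 2.1–2.3, the tilted model is identified for Lebesgue-almost every $b\in\mathcal B$.

The theorem asks for no genericity of the shifts between environments. For any fixed relevant shifts, identification is prevalent among baselines, in the spirit of Hunt et al. (1992). Two degenerate examples illustrate its scope.

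**Example 3.1 (Exponential families of order one).** Let $G$ be empty and $\ell_z-\ell_0=\sum_i\theta_{zi}T_i(s_i)+c_z$. The variability assumption of Hyvärinen et al. (2019) fails for every $m$. Theorem 3.1 applies once $(\theta_{zi})$ has rank $d$ and each $T_i'$ is nonzero on a dense set. The competitors need not belong to an exponential family.

**Example 3.2 (Gaussian mean shifts).** Let $G$ be empty and $p_z=N(\mu_z,I_d)$. Every rotation gives a competitor, however many environments there are. Hence the null set in Theorem 3.1 cannot be dropped.

### 3.2 Fewer environments

**Theorem 3.2 (At most $d$ environments).** Consider models satisfying Assumptions 2.1 and 2.2.

(a) If $m\le d-1$ and every vertex of $G$ has a non-neighbor, then no model is identified.

(b) Let $m\le d$ and $1\not\simeq2$, and put $h^*(s)=(s_1^2+s_2^2,s_3,\dots,s_d)\in\mathbb R^{d-1}$. There is $\epsilon>0$ such that no model satisfying
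$$\sup_{|s|\le2}|\nabla(\ell_0-\ell_z)(s)-\nabla h_z^*(s)|<\epsilon,\qquad 1\le z<m,\tag{3.1}$$
is identified.

(c) If $m=d$ and $G$ is empty, then some model is identified.

Parts (a) and (b) use measure-preserving maps, as do the counterexamples of Hyvärinen and Pajunen (1999) and Wendong et al. (2023). In (b), such maps persist under all small perturbations of the model.

### 3.3 The sharp threshold

We consider three model classes.

- $\mathcal M_1$ contains all models satisfying Assumptions 2.1 and 2.2.
- $\mathcal M_2$ contains, for a fixed DAG with moral graph $G$, all models $p_z(s)=\prod_iq_{z,i}(s_i\mid s_{\mathrm{pa}(i)})$ with smooth positive mechanisms $q_{z,i}$.
- $\mathcal M_3$ is the family $p_z(s)\propto\exp\{P_z(s)-\sum_is_i^{2r}\}$. Here $P_z$ is any polynomial of degree at most $r$, without constant term, whose monomials are supported on cliques of $G$.

We give $\mathcal M_1$ and $\mathcal M_2$ the topology of locally uniform convergence of the log-densities (respectively, log-mechanisms) and all their derivatives. There, a property is *generic* if it holds on a countable intersection of dense open sets. In $\mathcal M_3$, it is generic if it holds for almost every coefficient vector.

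**Theorem 3.3 (Sharp threshold).** Suppose that $G$ is not complete. In each of $\mathcal M_1$, $\mathcal M_2$ and $\mathcal M_3$, identification is generic if and only if $m\ge d+1$. In that case, the non-identified members of $\mathcal M_3$ lie in a proper algebraic subset.

**Corollary 3.1 (One soft intervention per node).** Consider the subclass of $\mathcal M_2$ in which $m=d+1$ and environment $z\ge1$ changes only the mechanism of node $z$. Identification is generic in this subclass.

**Remark 3.1.** Neither $G$ nor the intervention targets are assumed known. The competitors range over all $C^1$ mixing functions, all graphs with at most $|G|$ edges, and all continuous positive densities, including those outside the class under consideration.

## 4 Practical guidance

Whether a given jet lies in $\Sigma$ is impractical to check. For independent sources, two further environments allow a second-order criterion. It is a local version of joint diagonalization (Pham and Cardoso, 2001), with weights chosen separately at each point.

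**Proposition 4.1 (Pairwise variability).** Under Assumptions 2.1 and 2.2, let $G$ be empty and $g=(\ell_z-\ell_0)_{z\ge1}$. Suppose that on a dense set of points, for all $i\ne j$, the $d+2$ vectors
$$\partial_1g,\ \dots,\ \partial_dg,\ \partial_i^2g,\ \partial_j^2g$$
are linearly independent. Then the model is identified.

By comparison, Hyvärinen et al. (2019) require all $2d$ first and second derivative vectors to be independent together. For Gaussian sources and $m=d+3$, the criterion asks that finitely many determinants, each a polynomial in $s$, do not vanish identically. At $s=0$ their entries are differences of natural parameters, which range over an open set. Hence $d+3$ environments identify Gaussian sources for almost all means and variances.

## 5 Discussion

We have shown that $d+1$ environments are necessary and sufficient for generic identification, whatever the number of edges in a non-complete latent network. For independent sources there are three regimes. No model is identified when $m\le d-1$, identification is possible but not generic when $m=d$, and it is generic when $m\ge d+1$.

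Three limitations suggest further work. First, we assume smooth true densities, whereas Zhang et al. (2024) need two derivatives. Our order $r$ grows like $d^4$, so Theorem 3.3 does not cover low-degree parametric families. Second, we recover the moral graph and not the orientation of its edges. Third, the results concern identification and give no rates of estimation.

## References

Bochnak, J., Coste, M., and Roy, M.-F. (1998). *Real Algebraic Geometry*. Springer.

Chen, S., Zhang, P., and Cui, Y. (2026). Double machine learning of continuous treatment effects with additive instrumental variables. arXiv:2601.01471.

Hoyer, P., Janzing, D., Mooij, J., Peters, J., and Schölkopf, B. (2009). Nonlinear causal discovery with additive noise models. *NeurIPS* 21.

Hunt, B., Sauer, T., and Yorke, J. (1992). Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces. *Bull. Amer. Math. Soc.* 27, 217–238.

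Hyvärinen, A. and Morioka, H. (2016). Unsupervised feature extraction by time-contrastive learning and nonlinear ICA. *NeurIPS*.

Hyvärinen, A. and Pajunen, P. (1999). Nonlinear independent component analysis: existence and uniqueness results. *Neural Networks* 12, 429–439.

Hyvärinen, A., Sasaki, H., and Turner, R. (2019). Nonlinear ICA using auxiliary variables and generalized contrastive learning. *AISTATS*.

Jin, J. and Syrgkanis, V. (2023). Learning causal representations from general environments: identifiability and intrinsic ambiguity. arXiv:2311.12267.

Khemakhem, I., Kingma, D., Monti, R., and Hyvärinen, A. (2020). Variational autoencoders and nonlinear ICA: a unifying framework. *AISTATS*.

Lee, I., Jin, T., and Aragam, B. (2026). Beyond identifiability: learning causal representations with few environments and finite samples. arXiv:2603.25796.

*Logarithmic interventions suffice for nonlinear causal representation learning* (2026). arXiv:2612.07642.

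Montagna, F. and Locatello, F. (2026). Causal learning with the invariance principle. arXiv:2605.13589.

Ng, I., Xie, S., Dong, X., Spirtes, P., and Zhang, K. (2025). Causal representation learning from general environments under nonparametric mixing. *AISTATS*.

Pham, D.-T. and Cardoso, J.-F. (2001). Blind separation of instantaneous mixtures of nonstationary sources. *IEEE Trans. Signal Process.* 49, 1837–1848.

von Kügelgen, J., Besserve, M., Wendong, L., Gresele, L., Kekić, A., Bareinboim, E., Blei, D., and Schölkopf, B. (2023). Nonparametric identifiability of causal representations from unknown interventions. *NeurIPS*.

Wang, L. and Tchetgen Tchetgen, E. (2018). Bounded, efficient and multiply robust estimation of average treatment effects using instrumental variables. *J. R. Stat. Soc. B* 80, 531–550.

Wendong, L., Kekić, A., von Kügelgen, J., Buchholz, S., Besserve, M., Gresele, L., and Schölkopf, B. (2023). Causal component analysis. *NeurIPS*.

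Zhang, K., Xie, S., Ng, I., and Zheng, Y. (2024). Causal representation learning from multiple distributions: a general setting. *ICML*.

# Appendix

Appendix A states three auxiliary lemmas. Appendices B, C and D prove the propositions, theorems and lemmas, respectively.

## A Additional lemmas and notation

Besides Sard's theorem, we use three standard facts about semialgebraic sets (Bochnak et al., 1998, Chapter 2):

- their projections are semialgebraic;
- each is a finite union of smooth submanifolds;
- each null one lies in the zero set of a nonzero polynomial.

Let $\mathcal P_q$ be the space of polynomials in $q$ variables of degree at most $r$ without constant term.

**Lemma A.1 (Linear dimension bound).** Let $W\in\mathbb R[[\sigma,\tau]]$ satisfy $W(0)=0$ and $\partial_\sigma W(0)\,\partial_\tau W(0)\ne0$, and let $a\in\mathbb R[[\sigma,\tau]]^n$. Let $\mathcal U$ be the space of $u\in\mathcal P_1$ such that
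$$u(W)\equiv_r a^\top\{\xi(\sigma)+\eta(\tau)\}$$
for some $\mathbb R^n$-valued power series $\xi,\eta$ without constant term. Then $\dim\mathcal U\le(n+1)^2$.

The bound does not depend on $r$. In this respect it resembles the finite-dimensional exceptional families in the Darmois–Skitovich theorem and in additive noise models (Hoyer et al., 2009).

**Lemma A.2 (Unknown curves).** Let $q\in\{1,2\}$. Fix power series $w=(w_1,\dots,w_q)$ and $\Phi$ in $n$ variables, with $w(0)=0$. Let $\mathcal E$ be the set of $u\in\mathcal P_q$ for which there are curves $\alpha,\beta$ as in Definition 2.3 such that
$$u(W)\equiv_r\Phi(\alpha(\sigma)+\beta(\tau)),\qquad W=w(\alpha(\sigma)+\beta(\tau)),\tag{A.1}$$
where $\partial_\sigma W(0)\,\partial_\tau W(0)\ne0$ if $q=1$, and $\det DW(0)\ne0$ if $q=2$. Then $\mathcal E$ is null.

**Lemma A.3 (From continuous to smooth curves).** Let $F,g,h$ be smooth real functions on an open set $\Omega\subseteq\mathbb R^n$. Let $\alpha,\beta$ be continuous curves on open intervals $I,I'$, with $v=\alpha(\sigma)+\beta(\tau)\in\Omega$ and $F(v)=0$ on $I\times I'$. Suppose that $g(v)$ is strictly monotone in $\sigma$ and $h(v)$ is strictly monotone in $\tau$.

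Then, for every $(\sigma,\tau)$ in some nonempty open subrectangle, there are smooth curves with $\hat\alpha(0)=\alpha(\sigma)$ and $\hat\beta(0)=\beta(\tau)$ such that $F(\hat\alpha(\sigma')+\hat\beta(\tau'))$ has zero Taylor series at $(\sigma',\tau')=0$, and
$$\nabla g(v)^\top\hat\alpha'(0)\ne0,\qquad\nabla h(v)^\top\hat\beta'(0)\ne0 .$$

## B Proof of propositions

### B.1 Proof of Proposition 2.1

The matrices $M$ with $M_{ik}=0$ unless $N[i]\subseteq N[k]$ form an algebra containing $I_d$. Its invertible elements therefore form a closed subgroup $\Gamma$ of $GL_d$. A diffeomorphism of $\mathbb R^d$ is $G$-triangular exactly when its Jacobian lies in $\Gamma$ everywhere.

Fix $t$ and let $J=D\psi(t)$. Choose a permutation $\rho$ with $J_{i,\rho(i)}\ne0$ for all $i$. By (2.2), $i\simeq j$ in $G$ implies $\rho(i)\simeq\rho(j)$ in $\tilde G$. Since $|\tilde G|\le|G|$, the map $\rho$ is an isomorphism from $G$ to $\tilde G$.

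Suppose $J_{i,\rho(k)}\ne0$ and $j\in N[i]$. Then (2.2) gives $\rho(k)\simeq\rho(j)$, so $j\in N[k]$. Hence the matrix $(J_{i,\rho(k)})_{i,k}$ lies in $\Gamma$.

Thus $D\psi$ takes values in finitely many right cosets of $\Gamma$, each associated with an isomorphism. Distinct cosets are disjoint and closed in $GL_d$. Since $\mathbb R^d$ is connected, one coset contains all the values. This proves the first claim.

Conversely, let $\psi$ be $G$-triangular and $k\not\simeq l$. If $N[i]\subseteq N[k]$ and $N[j]\subseteq N[l]$, then $i\not\simeq j$. Otherwise $j\in N[k]$, and so $k\in N[j]\subseteq N[l]$. Therefore $t_k$ and $t_l$ move disjoint, mutually nonadjacent sets of components of $\psi$, and $\ell_z\circ\psi$ is $(k,l)$-additive.

Moreover, $D\psi$ is block triangular, with blocks indexed by the classes of vertices that share the same $N[i]$. No diagonal block depends on both $t_k$ and $t_l$. Hence $\log|\det D\psi|$ is also $(k,l)$-additive, and (2.1) defines a competitor. ∎

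### B.2 Proof of Proposition 2.2

Multiply (2.1) by $\pi(z)$ and sum over $z$. This gives $\tilde\Lambda_\pi=\Lambda_\pi\circ\psi$, which is $C^1$. The chain rule gives the first identity in (2.3), and substituting it into (2.1) with $z=0$ gives the second. Finally, $(k,l)$-additivity is preserved by linear combinations and by differentiation in $t$. ∎

### B.3 Proof of Proposition 2.3

Each coefficient of $w$ and of $F_{\lambda,\pi}$ is a polynomial in $\lambda$ and $1/\det\kappa(0)$. Hence (2.4) is a semialgebraic condition on $(\lambda,\alpha,\beta)$. The set $\Sigma$ is a finite union of projections of such sets, so it is semialgebraic.

Suppose that (2.4) holds with $i\ne j$. If $\partial_\tau W_i(0)\ne0$ or $\partial_\sigma W_j(0)\ne0$, it also holds for the pair $(i,i)$ or $(j,j)$. Otherwise $(W_i,W_j)$ has an invertible diagonal Jacobian at $0$. It therefore suffices to consider two cases:

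1. $i=j$;
2. $i$ and $j$ are adjacent and $D(W_i,W_j)(0)$ is invertible.

Fix $\lambda$, $\pi$, the pair $(i,j)$, and the case. The corresponding set of $b$ is semialgebraic, hence measurable. Because $\sum_z\pi(z)=0$, adding $b$ to $\lambda$ does not change $\Lambda$, $\kappa$ or $w$. Thus
$$F_{\lambda+b,\pi}=F_{\lambda,\pi}+b\circ w .$$
Write $b=u+b'$, where $u$ collects the monomials that involve no variable other than $x_i$ and $x_j$. Then $u$ ranges over $\mathcal P_1$ in case 1 and over $\mathcal P_2$ in case 2. For fixed $b'$, equation (2.4) is (A.1) with $\Phi=-F_{\lambda,\pi}-b'\circ w$. Lemma A.2 shows that the set of such $u$ is null. Fubini's theorem and a finite union complete the proof. ∎

### B.4 Proof of Proposition 2.4

Let $\partial_k\psi_i\,\partial_l\psi_j\ne0$ at $t^*$, where $i\simeq j$ in $G$ and $k\not\simeq l$ in $\tilde G$. Choose $\pi\in\Pi$ that is an RWF at $\psi(t^*)$. Inside the given neighborhood, choose an open set $U\ni\psi(t^*)$ on which $\Lambda_\pi$ has a smooth inverse $\omega$. Choose an open box $R\ni t^*$ such that $\psi(R)\subseteq U$ and $\partial_k\psi_i\,\partial_l\psi_j\ne0$ on $R$.

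On $\Omega=\Lambda_\pi(U)\times GL_d\times\mathbb R$, define the smooth function
$$F(y,K,c)=\ell_0(\omega(y))-\log|\det\kappa_\pi(\omega(y))|+\log|\det K|-c .$$
By Proposition 2.2, $F(v)=0$ and $\omega(\tilde\Lambda_\pi)=\psi$ on $R$.

Fix all coordinates except $\sigma=t_k$ and $\tau=t_l$. On this section of $R$, we have $v=\alpha(\sigma)+\beta(\tau)$ with continuous $\alpha$ and $\beta$. Lemma A.3 applies with $g=\omega_i(y)$ and $h=\omega_j(y)$. Take any point of the resulting subrectangle, let $(y^0,K^0,c^0)$ be the value of $v$ there, and put $s=\omega(y^0)$.

The Taylor polynomial of $\Lambda_\pi$ of degree $r$ determines $\omega$ through degree $r$ and $\kappa_\pi$ through degree $r-1$. Since $F(y^0,K^0,c^0)=0$, it follows that for $\lambda=\operatorname{jet}(s)$,
$$F(y^0+y,\,K^0+K^0K,\,c^0+c)\equiv_rF_{\lambda,\pi}(y,K,c),\qquad\omega(y^0+y)-s\equiv_rw(y).$$
This change of variables is affine, so it preserves sums of curves. The Taylor polynomials of $\hat\alpha-\hat\alpha(0)$ and $\hat\beta-\hat\beta(0)$, written in the new variables, therefore satisfy (2.4). Hence $\operatorname{jet}(s)\in\Sigma$.

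The Borel set $\{t\in R:\operatorname{jet}(\psi(t))\in\Sigma\}$ thus has positive area in every $(k,l)$-section of $R$. By Fubini's theorem it has positive measure, and so does its image under the $C^1$ diffeomorphism $\psi$. ∎

### B.5 Proof of Proposition 4.1

Take a competitor with empty graph, and a point $s=\psi(t)$ at which the condition holds. Modulo the span of $\partial_1g(s),\dots,\partial_dg(s)$, the vectors $\partial_i^2g(s)$ are pairwise linearly independent.

Apply two generic linear functionals that vanish on this span to $g$. We obtain centered combinations $H_1,H_2$ of the $\ell_z$, each with a critical point at $s$. Their Hessians $C_1,C_2$ at $s$ are diagonal, $C_1$ is invertible, and $C_1^{-1}C_2$ has distinct diagonal entries. With $J=D\psi(t)$,
$$H_a(\psi(t+x))=H_a(s)+\tfrac12x^\top J^\top C_aJx+o(|x|^2),\qquad a=1,2 .$$
By (2.1), $H_a\circ\psi$ is $(k,l)$-additive for all $k\ne l$. Hence $J^\top C_aJ$ is diagonal, and so is $J^{-1}C_1^{-1}C_2J$. Each column of $J$ is therefore a multiple of a coordinate vector, and distinct columns use distinct coordinates. Thus (2.2) holds on a dense set, and everywhere by continuity. Proposition 2.1 applies. ∎

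## C Proof of theorems

### C.1 Proof of Theorem 3.1

The jet of the tilted model at $s$ is $\operatorname{jet}(s)+A_sb$, where $A_s:\mathcal B\to\mathcal B$ is linear and continuous in $s$. Suppose $A_sb=0$. Since coordinatewise $\tanh$ is a local diffeomorphism, all derivatives of $b$ of orders $1,\dots,r$ vanish at one point, and so $b=0$. Thus $A_s$ is invertible.

By Proposition 2.3, the Borel set $\{(s,b):\operatorname{jet}(s)+A_sb\in\Sigma\}$ has a null section for each fixed $s$. By Fubini's theorem, for almost every $b$, the tilted model has exceptional jets only on a null set of points.

Fix such a $b$. If a competitor violated (2.2), it would do so on a nonempty open set. By Assumption 2.3, the image of this set under $\psi$ would contain a relevant point, contradicting Proposition 2.4. Hence (2.2) holds for every competitor, and Proposition 2.1 gives identification. ∎

### C.2 Proof of Theorem 3.2

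**A flow criterion.** Let $V$ be a smooth, compactly supported vector field with $\operatorname{div}(p_zV)=0$ for all $z$. Each map $\psi$ of its flow preserves every $p_z$, so it yields a competitor with graph $G$.

Suppose the model is identified. Then $D\psi$ stays in one coset of the group $\Gamma$ from Section B.1. Since $\psi$ is the identity outside a compact set, this coset is $\Gamma$, and $\psi$ is $G$-triangular. If $k\not\simeq i$, then $\psi_i$ does not depend on $t_k$, and letting $t_k\to\infty$ gives $\psi_i(t)=t_i$. Therefore $V_i\equiv0$ for every vertex $i$ that has a non-neighbor.

For a smooth map $h=(h_1,\dots,h_{d-1})$, define $V_h$ by
$$V_h^\top\xi=\det(\nabla h_1,\dots,\nabla h_{d-1},\xi).$$
It is orthogonal to each $\nabla h_z$. It is divergence-free because $dh_1\wedge\dots\wedge dh_{d-1}$ is closed. Consequently,
$$\operatorname{div}\{\phi(h)V_h\}=0\quad\text{for every smooth }\phi.\tag{C.1}$$

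**Part (a).** The map $(\ell_z-\ell_0)_{z\ge1}$ has rank at most $d-2$. Near a point of maximal rank, the constant rank theorem gives coordinates $x_1,\dots,x_d$ in which each $p_z/p_0$ depends only on $x_1,\dots,x_{d-2}$.

Let $\chi$ be a nonzero smooth bump function supported in this chart. Put $h=(x_1,\dots,x_{d-2},\chi)$ and $V=V_h/p_0$, extended by zero. By (C.1), $\operatorname{div}(p_zV)=0$ for all $z$. Also $V\not\equiv0$, because $\partial\chi/\partial x_d\not\equiv0$. By the flow criterion, the model is not identified.

**Part (b).** Put $h_z=\ell_0-\ell_z-(\ell_0-\ell_z)(0)$ for $1\le z<m$, and $h_z=h_z^*$ for $m\le z\le d-1$. Note that $V_{h^*}(e_1)=\pm2e_2$. For small $\epsilon$, condition (3.1) ensures that $|h-h^*|<1/4$ on $\{|s|\le2\}$ and that the second component of $V_h(e_1)$ is nonzero.

Let $\chi\ge0$ be smooth and positive exactly on the open ball of radius $1/2$ about $h^*(e_1)$. If $|s|\le2$ and $\chi(h(s))\ne0$, then $|h^*(s)-h^*(e_1)|<3/4$, and so $|s|^2<7/4+9/16<3$. Hence $V=\chi(h)V_h/p_0$ on $\{|s|\le2\}$ extends by zero to a smooth, compactly supported field.

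By (C.1), $\operatorname{div}(p_zV)=0$ for all $z$. Since $V_2(e_1)\ne0$ and $1\not\simeq2$, the model is not identified.

**Part (c).** Let $\gamma:\mathbb R\to(0,1)$ be the increasing smooth diffeomorphism that carries $N(0,1)$ to the arcsine law. Take $p_0=N(0,I_d)$ and $p_z\propto p_0\,e^{\gamma(s_z)}$ for $1\le z\le d-1$.

We first reprove the known fact that an arcsine variable $Y$ is not a sum $A+B$ of independent nondegenerate variables. If it were, we could shift them so that their supports have convex hulls $[0,a]$ and $[0,1-a]$, with $0<a<1$. Then, for small $\delta>0$,
$$\begin{aligned}\Pr(Y\le\delta)\Pr(Y\ge1-\delta)&\le\Pr(A\le\delta)\Pr(B\le\delta)\Pr(A\ge a-\delta)\Pr(B\ge1-a-\delta)\\&\le\Pr(|Y-a|\le\delta)\Pr(|Y-(1-a)|\le\delta).\end{aligned}$$
The left side has exact order $\delta$ and the right side is $O(\delta^2)$, a contradiction.

Now take a competitor with empty graph, so that its densities are products. For $1\le z\le d-1$, equation (2.1) shows that $\gamma(\psi_z(t))$ is a sum of continuous functions of single coordinates. In environment $0$ these summands are independent and their sum is arcsine, so only one is nonconstant. Since $D\psi$ is invertible, we may relabel so that $\psi_z$ depends only on $t_z$, for each $z<d$.

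For fixed $t_1,\dots,t_{d-1}$, the map $t_d\mapsto\psi_d(t)$ is then a monotone bijection of $\mathbb R$. By (2.1) with $z=0$, it carries the last marginal of $e^{\tilde\ell_0}$ to $N(0,1)$. There is one increasing and one decreasing such map, and $\partial_d\psi_d$ has constant sign. Hence $\psi_d$ depends only on $t_d$. ∎

### C.3 Proof of Theorem 3.3 and Corollary 3.1

**An algebraic criterion.** Let $m\ge d+1$. In each class, all jets lie in a linear subspace $\mathcal S\subseteq\mathcal J$:

- For $\mathcal M_1$ and $\mathcal M_3$, the monomials of each $\lambda_z$ are supported on cliques.
- For $\mathcal M_2$, they are supported on families $\{i\}\cup\mathrm{pa}(i)$.
- For Corollary 3.1, in addition, $\lambda_z-\lambda_0$ involves only the family of $z$.

Every edge of a moral graph lies in a family, so $\mathcal S+\mathcal B=\mathcal S$ in all cases. By Proposition 2.3 and Fubini's theorem, $\Sigma\cap\mathcal S$ is null in $\mathcal S$. It therefore lies in the zero set of a nonzero polynomial $Q_0$ on $\mathcal S$. Put
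$$Q(\lambda)=Q_0(\lambda)\det\{\nabla\lambda_z(0)-\nabla\lambda_0(0)\}_{z=1}^d .$$
The determinant equals one when $\lambda_0=0$ and $\lambda_z=x_z$ for $1\le z\le d$, so $Q$ is a nonzero polynomial on $\mathcal S$.

Suppose that $\{s:Q(\operatorname{jet}(s))\ne0\}$ is dense. This set is open and contains only relevant points with nonexceptional jets. Propositions 2.4 and 2.1 then show that the model is identified.

**The class $\mathcal M_3$.** Here $\operatorname{jet}(0)=(P_z)_z$, and $Q(\operatorname{jet}(s))$ is a polynomial in $s$. Hence $Q((P_z)_z)\ne0$ implies identification.

**The other classes.** Fix $s\in\mathbb Q^d$. The models with $Q(\operatorname{jet}(s))\ne0$ form an open set. To prove that it is dense, we show that arbitrarily small perturbations move $\operatorname{jet}(s)$ over a neighborhood in $\mathcal S$.

In $\mathcal M_1$, multiply each $p_z$ by $\exp(P_z\circ\tanh)$ with $(P_z)_z\in\mathcal S$ small, and normalize. The effect on the jet is an invertible linear map of $\mathcal S$, as in Section C.1.

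In the DAG classes, perturb each free mechanism $q$ of node $i$ as follows. Let $P$ be a small polynomial in the variables of its family. Let $\chi$ be a smooth, compactly supported function of these variables that equals one near $s$. Let $\zeta$ be a smooth probability density on $\mathbb R$ with compact support avoiding $s_i$. Replace $q$ by
$$q+\chi q(e^P-1)-\zeta(x_i)\int\chi q(e^P-1)\,dx_i .$$
For small $P$ this is a smooth positive conditional density. It equals $qe^P$ near $s$ and tends to $q$ as $P\to0$. The effect of all these polynomials on the jet is linear and onto $\mathcal S$.

Intersecting the dense open sets over $s\in\mathbb Q^d$ proves that identification is generic. This also proves Corollary 3.1.

**Necessity.** Let $m\le d$, and label the vertices so that $1\not\simeq2$. Condition (3.1) defines an open subset of each class. It is nonempty: take $P_0=0$ and $P_z=-h_z^*$ in $\mathcal M_3$, and take $p_0=N(0,I_d)$ and $p_z\propto p_0e^{-h_z^*}$ in the other two classes. By Theorem 3.2(b), it contains no identified model. In $\mathcal M_3$ it has positive measure.

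It remains to note that $\mathcal M_1$ and $\mathcal M_2$ are Baire spaces, so that every generic set meets this open set. Indeed, they are $G_\delta$ subsets of Fréchet spaces. Normalization of a mechanism is equivalent to two conditions:

- Its integrals over bounded intervals are at most one. This is a closed condition.
- For each integer $a\ge1$, one such integral exceeds $1-1/a$ throughout $\{|s_{\mathrm{pa}(i)}|\le a\}$. Each of these conditions is open, and they are necessary by Dini's theorem.

Joint densities are treated in the same way. ∎

## D Proof of lemmas

### D.1 Proof of Lemma A.1

Consider the derivation $\Delta=(\partial_\tau W)^{-1}\partial_\tau$. It annihilates series in $\sigma$ alone, lowers the order of a series by at most one, and satisfies $\Delta^q\{u(W)\}=u^{(q)}(W)$.

Apply $\Delta^q$ to the defining relation for $q=0,\dots,n$, and then set $\tau=0$. Since $\partial_\sigma W(0)\ne0$, we may use $x=W(\sigma,0)$ as the variable. With $a_q=(\Delta^qa)|_{\tau=0}\in\mathbb R[[x]]^n$, we obtain
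$$u^{(q)}(x)\equiv_{r-n}a_q^\top\xi+\Delta^q(a^\top\eta)|_{\tau=0}.\tag{D.1}$$

The $n+1$ vectors $a_q$ are linearly dependent over the fraction field of $\mathbb R[[x]]$. After multiplying a dependence relation by a power of $x$, we get $c_0,\dots,c_n\in\mathbb R[[x]]$, not all vanishing at $0$, with $\sum_qc_qa_q=0$. These depend only on $W$ and $a$. Put $Lu=\sum_qc_qu^{(q)}$. Then (D.1) gives
$$Lu\equiv_{r-n}\sum_{q=0}^nc_q\,\Delta^q(a^\top\eta)|_{\tau=0}.$$
The right side is a fixed linear function of the $n^2$ entries of $\eta'(0),\dots,\eta^{(n)}(0)$. Thus, viewing $L$ as a map from $\mathcal P_1$ to $\mathbb R[[x]]/(x^{r-n})$, we have $\dim L\mathcal U\le n^2$.

It remains to bound the kernel of $L$. Let
$$\nu=\max\{q-\operatorname{ord}c_q:c_q\ne0\},$$
which is nonnegative because some $c_q$ has order zero. Let $\bar c_q$ be the lowest nonzero coefficient of $c_q$. For each integer $e\ge1$,
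$$Lx^e=\iota(e)\,x^{e-\nu}+\text{higher-order terms},\qquad \iota(e)=\sum_{q:\ q-\operatorname{ord}c_q=\nu}\bar c_q\,e(e-1)\cdots(e-q+1).$$
The polynomial $\iota$ is nonzero and has degree at most $n$. Hence $\iota(e)\ne0$ for at least $r-2n-1$ values of $e\in\{1,\dots,r-n-1\}$. The corresponding series $Lx^e$ have distinct orders below $r-n$, so they are linearly independent in the quotient.

Since $\dim\mathcal P_1=r$, the kernel has dimension at most $2n+1$. Therefore $\dim\mathcal U\le n^2+2n+1$. ∎

### D.2 Proof of Lemma A.2

Let $q=1$. The admissible triples $(u,\alpha,\beta)$ form a semialgebraic set, hence a finite union of smooth submanifolds. Let $(\dot u,\dot\alpha,\dot\beta)$ be tangent to one of them at $(u,\alpha,\beta)$. Write $v=\alpha(\sigma)+\beta(\tau)$. Differentiating the finitely many coefficient identities in (A.1) gives
$$\dot u(W)\equiv_r\{\nabla\Phi(v)-u'(W)\nabla w(v)\}^\top\{\dot\alpha(\sigma)+\dot\beta(\tau)\}.$$
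Both $W$ and the first factor on the right depend only on the base point. By Lemma A.1, the projection of the submanifold to $\mathcal P_1$ has rank at most $(n+1)^2<r$ everywhere. Its image is null by Sard's theorem.

Let $q=2$. Now $W$ is an invertible formal change of variables. Hence (A.1) expresses the $(r-1)(r+2)/2$ coefficients of $u$ of degree less than $r$ as smooth functions of the $2n(r-1)$ coefficients of $(\alpha,\beta)$. Since $r>(n+1)^2\ge4n$, the first number exceeds the second. Thus $\mathcal E$ is null. ∎

### D.3 Proof of Lemma A.3

Among the smooth embedded submanifolds of $\mathbb R^n$ that contain the image under $\alpha$ of some nonempty open subinterval, choose $M$ of least dimension. Choose $M'$ for $\beta$ in the same way. After shrinking the manifolds and the intervals, we may assume that $\alpha(I)\subseteq M$, $\beta(I')\subseteq M'$, $M+M'\subseteq\Omega$, and each manifold has a single chart.

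We claim that if a smooth function on $M$ vanishes on $\alpha(I)$, then so do all its partial derivatives. If its differential were nonzero at some $\alpha(\sigma)$, its zero set near that point would be a submanifold of smaller dimension containing a subarc of $\alpha$. This contradicts minimality. Thus its first derivatives vanish on $\alpha(I)$, and induction proves the claim. The same holds for $M'$ and $\beta$.

Apply the claim to $x\mapsto F(x+\beta(\tau))$ on $M$. All $x$-derivatives of $F(x+x')$ then vanish on $\alpha(I)\times\beta(I')$. For fixed $x=\alpha(\sigma)$, each such derivative is a smooth function of $x'\in M'$ that vanishes on $\beta(I')$. A second application shows that $F(x+x')$, as a function on $M\times M'$, has zero Taylor series at every point of $\alpha(I)\times\beta(I')$.

Next, fix $\tau$. The smooth function $x\mapsto g(x+\beta(\tau))$ on $M$ maps $\alpha(I)$ onto a nondegenerate interval. By Sard's theorem, its differential is nonzero at some $\alpha(\sigma)$. By continuity, this persists on an open subrectangle of pairs $(\sigma,\tau)$. Repeat the argument inside that subrectangle for $h$ and $M'$. On the resulting subrectangle both differentials are nonzero, and we take for $\hat\alpha$ and $\hat\beta$ smooth curves in $M$ and $M'$ whose initial directions are not annihilated by them. ∎
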